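\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\On}{{\mathcal O}_n}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The Jones index of localized endomorphisms of ${\mathcal O}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
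A unitary $u$ in the matrix subalgebra $\F_n^k$ of the Cuntz algebra $\On$
determines an endomorphism $\lambda_u$ of the hyperfinite factors of type
${\rm II}_1$ and ${\rm III}_{1/n}$. We solve Jones' problem of computing the
index of $\lambda_u$. For every such $u$, the index and the minimal index are
read off from one positive matrix of size $n^{k-1}$, which is found by solving
a linear system. We then show that the index is quantized: it is always an
algebraic number, and it takes only finitely many values as $u$ runs through
the unitary group of $\F_n^k$. The higher relative commutants are computed as
well. No commuting square condition is assumed.
\end{abstract}

\section{Introduction}

Index theory has long been one of the main reasons for studying endomorphisms
of the Cuntz algebras. Each unitary $u\in\On$ defines an endomorphism by
$\lambda_u(S_i)=uS_i$, \cite{Cun}. If $u$ lies in the canonical UHF-subalgebra
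$\F_n$, then $\lambda_u$ extends to the hyperfinite ${\rm II}_1$ factor $R$
generated by $\F_n$, and one obtains a subfactor $\lambda_u(R)\subseteq R$.
Conti, R{\o}rdam and Szyma\'nski showed in \cite{CRS} that such an endomorphism
can be very far from surjective: for a suitable $u\in\F_2$, the image of
$\lambda_u$ commutes with a copy of ${\mathcal O}_2$. This cannot happen when
$\lambda_u$ is \emph{localized}, that is, when $u$ belongs to one of the matrix
algebras $\F_n^k\cong M_{n^k}(\CC)$. The index is then at most $n^{2(k-1)}$,
\cite{Lo2}. Thus every unitary matrix of size $n^k$ produces a subfactor of
finite index.

In 1994 Jones posed the problem of computing this index from the matrix $u$,
\cite{J2}; see also \cite[Example 5.1.6]{JS} and the survey \cite{CHS}. The
difficulty is that the inclusions $\lambda_u(\F_n^m)\subseteq\F_n^{m+k-1}$ need
not form commuting squares, so that the usual methods do not apply. General
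techniques were developed by Longo \cite{Lo2}, Conti and Pinzari \cite{CP} and
Akemann \cite{Ak}. Under additional hypotheses they identify the index with the
dimension of a certain subspace of $\F_n^{k-1}$, and for $n=k=2$ they show that
it equals $1$, $2$ or $4$; see \cite{CS1}. Gohm proposed an approach through
Pimsner--Popa constants of completely positive maps, \cite{Go}, and solutions
of the Yang--Baxter equation were considered in \cite{CF,CL}. To our knowledge,
no finite formula valid for all $u$ has been available.

In this paper we give such a formula. Put $d=n^{k-1}$. To each unitary
$u\in\F_n^k$ we attach, by linear algebra, a positive invertible $d\times d$
matrix $h_u$, and we prove that the index and the minimal index are
$$ [R:\lambda_u(R)]=d^2\,\tau(h_u^{-1}), \qquad
   [R:\lambda_u(R)]_0=d^2\,\tau(h_u^{-1/2})^2, $$
where $\tau$ is the normalized trace. The same formulas hold in the type
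${\rm III}_{1/n}$ setting. Since $u$ ranges over a connected Lie group, and
Jones' theorem places no restriction on indices above $4$, one might expect
these numbers to fill intervals. Our second main result shows that they never
do. The index is algebraic even when the entries of $u$ are transcendental, and
for fixed $n$ and $k$ only finitely many values occur.

Section \ref{formula} fixes the notation and contains the proof of the index
formula. In section \ref{finite} we prove the quantization theorem. It rests on
a fact of independent interest: a projection of $R$ whose blocks
$S_\alpha^*PS_\beta$ span a finite dimensional space has algebraic trace. In
section \ref{tower} we identify all relative commutants in the Jones tower of
$\lambda_u(R)\subseteq R$ with spectral subspaces of explicit matrices. In
section \ref{arith} we deduce that the index is rational for all permutation
unitaries, and that it is an integer when the subfactor has finite depth and
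$u$ has cyclotomic entries.

We have not been able to decide whether the index of a localized endomorphism
is always rational, and this is left as an open problem.

Localized endomorphisms also appear in the physics of spin chains, under the
name of sequential circuits. Indices and integrality properties have recently
been studied there under additional locality or dualizability assumptions,
\cite{In,SS,WIS}. No such assumptions are made below.

\section{A formula for the index}\label{formula}

Let $n\geq2$ and let $S_1,\ldots,S_n$ be the generating isometries of $\On$. We
write $W_n^m=\{1,\ldots,n\}^m$ and $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_m}$
for $\alpha\in W_n^m$. The elements $S_\alpha S_\beta^*$ with
$\alpha,\beta\in W_n^m$ are matrix units for $\F_n^m$, and $\F_n$ is the norm
closure of $\bigcup_m\F_n^m$. The canonical shift is
$\varphi(x)=\sum_iS_ixS_i^*$.

Let $\omega$ be the KMS state for the gauge action, and let $M$ be the weak
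closure of $\On$ in its GNS representation. This is a factor of type
${\rm III}_{1/n}$. The fixed point algebra of the gauge action on $M$ is the
weak closure $R$ of $\F_n$, and $\omega$ restricts to the trace $\tau$ of $R$.
We put $\langle x,y\rangle=\tau(y^*x)$. All distances refer to the
corresponding norm $\|\cdot\|_2$.

From now on we fix $k\geq2$ and a unitary $u\in\F_n^k$. The endomorphism
$\lambda=\lambda_u$ commutes with the gauge action and preserves $\omega$, so
it extends to a normal endomorphism of $M$ which maps $R$ into itself. Put
$$ B=\F_n^{k-1},\qquad d=n^{k-1},\qquad N=\lambda(R),\qquad
   N_m=\lambda(\F_n^m), $$
and let $E$, $E_m$ and $E_B$ be the trace preserving conditional expectations
of $R$ onto $N$, $N_m$ and $B$, respectively. We set
$T_\alpha=\lambda(S_\alpha)$ and, for $x\in R$ and $\alpha,\beta\in W_n^m$,
$$ \theta(x)=u\varphi(x)u^*=\sum_iT_ixT_i^*,\qquad
   a_{\alpha\beta}(x)=T_\alpha^*xT_\beta. $$
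The endomorphism $\theta$ is the one used in \cite[Section 2]{CRS} to describe
relative commutants, and the maps $a_{ij}(x)=S_i^*u^*xuS_j$ are those of
\cite{CP,CS2}. Note that
$a_{\alpha\beta}=a_{\alpha_m\beta_m}\circ\cdots\circ a_{\alpha_1\beta_1}$.

\begin{lemma}\label{blocks}
The map $\Psi_m(x)=[a_{\alpha\beta}(x)]_{\alpha,\beta\in W_n^m}$ is a trace
preserving $*$-isomorphism of $R$ onto $M_{n^m}(R)$. It satisfies
$\Psi_m(\theta^m(x))=1\otimes x$ and
$$ \Psi_m(N)=M_{n^m}(N),\qquad \Psi_m(N_m)=M_{n^m}(\CC),\qquad
   \Psi_m(\F_n^{m+k-1})=M_{n^m}(B). $$
\end{lemma}

\begin{proof}
The inverse of $\Psi_m$ is
$[y_{\alpha\beta}]\mapsto\sum T_\alpha y_{\alpha\beta}T_\beta^*$, and the
normalized trace of a finite factor is unique. The statements on $N$ and $N_m$
follow from $a_{\alpha\beta}(\lambda(y))=\lambda(S_\alpha^*yS_\beta)$. The last
one follows from $T_\alpha=u_mS_\alpha$, where
$u_m=u\varphi(u)\cdots\varphi^{m-1}(u)$ is a unitary in $\F_n^{m+k-1}$.
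\end{proof}

Consequently, $\Psi_m$ turns $E$ into the entrywise application of $E$, and
$E_m$ into the entrywise application of $\tau$. In particular, $\theta$
preserves $\tau$, and $E$ commutes with $\theta$ and with each
$a_{\alpha\beta}$. The algebra $\F_n^{m+k-1}$ is the tensor product of its
subalgebras $N_m$ and $\theta^m(B)$. Finally, $a_{ij}(B)\subseteq B$, since
$B\subseteq\F_n^k$.

We regard $B$ as a Hilbert space of dimension $d^2$, and denote by
$a_{ij}^\dagger$ the adjoint of the operator $a_{ij}\in\End(B)$. Let
$p\in\End(B)$ be the projection $x\mapsto\tau(x)1$, and define
$$ \Phi\colon\End(B)\to\End(B),\qquad
   \Phi(Y)=\frac1n\sum_{i,j=1}^n a_{ij}^\dagger\,Y\,a_{ij}. $$
This is an instance of the extended dual transition operator, which Gohm,
K\"ummerer and Lang use as a test for asymptotic completeness, \cite{GKL}. The
next lemma belongs to that circle of ideas (compare also \cite{Go}).

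\begin{lemma}\label{Q}
There is exactly one $Q\in\End(B)$ such that
\begin{equation}\label{system}
\Phi(Q)=Q \qquad\mbox{and}\qquad p-Q\in(\id-\Phi)(\End(B)).
\end{equation}
It is given by $Q(x)=E_B(E(x))$, $x\in B$.
\end{lemma}

\begin{proof}
Since $\Psi_1$ preserves the trace, the completely positive map $\Phi$ is
unital, and hence contractive. For $x\in B$ we have
$$ \langle\Phi^m(p)x,x\rangle
   =n^{-m}\sum_{\alpha,\beta\in W_n^m}|\tau(a_{\alpha\beta}(x))|^2
   =\|E_m(x)\|_2^2\longrightarrow\|E(x)\|_2^2. $$
Thus $\Phi^m(p)$ converges to $E_BE|_B$, and this limit satisfies
\eqref{system}. The difference $Y$ of two solutions is fixed by $\Phi$ and has
the form $Z-\Phi(Z)$. Then $Y=m^{-1}(Z-\Phi^m(Z))$ for all $m$, so $Y=0$.
\end{proof}

Let $c_1,\ldots,c_{d^2}$ be the orthonormal basis of $B$ formed by the elements
$\sqrt d\,S_\alpha S_\beta^*$. Note that
$\sum_ic_i^*c_i=\sum_ic_ic_i^*=d^2$. We define
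\begin{equation}\label{h}
h=h_u=\sum_ic_i\,Q(c_i^*)
 =d\sum_{\alpha,\beta\in W_n^{k-1}}S_\alpha S_\beta^*\,Q(S_\beta S_\alpha^*)
 \ \in B.
\end{equation}

Let $e$ be the projection of $L^2(R)$ onto $L^2(N)$, and let
$R_1=\langle R,e\rangle$ be the basic construction, \cite{J1}. It carries a
faithful normal semifinite trace with $\Tr(xey)=\tau(xy)$ for $x,y\in R$, and
$[R:N]=\Tr(1)$. If $\rho(y)$ denotes right multiplication by $y\in R$, then
$R_1=\rho(N)'$ and $R'\cap R_1=\rho(N'\cap R)$.

The following proposition takes the place of the missing commuting square
condition. The idea is that the averages of $e$ over the algebras
$\F_n^{m+k-1}$ form a reverse martingale whose terms all have the same norm,
and such a martingale is constant.

\begin{proposition}\label{frame}
The matrix $h$ commutes with $\lambda(\On)$, satisfies $1\leq h\leq d^2$, and
$$ \sum_ic_iec_i^*=\rho(h). $$
\end{proposition}

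\begin{proof}
For $m\geq0$ put $X_m=\sum_i\theta^m(c_i)\,e\,\theta^m(c_i)^*$. This positive
operator has finite trace and does not depend on the choice of the orthonormal
basis of $B$. Replacing $c_i$ by $vc_i$ with $v\in\U(B)$, we see that $X_m$
commutes with $\theta^m(B)$. It also commutes with $N_m$, because $e$ and
$\theta^m(B)$ do. Hence $X_m$ commutes with $\F_n^{m+k-1}$. This algebra
contains both $c_i$ and $\theta^m(c_i)$, so the trace property gives
$$ \Tr(X_mX_0)=d^2\Tr(X_me)=\Tr(X_mX_m). $$
On the other hand,
$$ \Tr(X_m^2)=\sum_{i,j}\|E(\theta^m(c_i^*c_j))\|_2^2
   =\sum_{i,j}\|E(c_i^*c_j)\|_2^2=\Tr(X_0^2). $$
Therefore $\Tr((X_m-X_0)^2)=0$, and $X_m=X_0$ for every $m$.

It follows that $X_0$ commutes with $R$. Thus $X_0=\rho(h')$ for some
$h'\in N'\cap R$. Evaluating $X_0$ and $X_m$ at the vector $1$, we get
$h'=\sum_ic_iE(c_i^*)$ and $\theta^m(h')=h'$. By Lemma \ref{blocks},
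$$ \dist(h',B)=\dist(\theta^m(h'),\F_n^{m+k-1})
   =\dist(h',\F_n^{m+k-1})\longrightarrow0. $$
Hence $h'=E_B(h')=h$, by Lemma \ref{Q}. Moreover
$hT_i=\theta(h)T_i=T_ih$, and so the positive element $h$ commutes with
$\lambda(\On)$.

Clearly $X_0\leq\sum_ic_ic_i^*=d^2$. For the lower bound, let $e_m\leq e$ be
the projection onto $L^2(N_m)$. Since $E_m(\theta^m(c_i^*c_j))=\delta_{ij}$,
the operators $\theta^m(c_i)e_m$ are partial isometries with mutually
orthogonal ranges. These ranges span $\F_n^{m+k-1}$. Thus $X_0=X_m$ dominates
the projection onto $\F_n^{m+k-1}$ for every $m$, whence $X_0\geq1$.
\end{proof}

Since $\lambda(M)$ is gauge invariant, there is an $\omega$-preserving
conditional expectation $\widetilde E\colon M\to\lambda(M)$. It commutes with
the gauge action and extends $E$. We write $\Ind\widetilde E$ for its index,
\cite{Ko}, and $[\,\cdot:\cdot\,]_0$ for the minimal index, \cite{Hi,Lo1}.
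Recall that the square root of the minimal index of an inclusion of factors is
the sum of the square roots of the indices of the reduced inclusions, taken
over a partition of unity by minimal projections of the relative commutant,
\cite{Lo1}.

\begin{theorem}\label{index}
Let $u$ be any unitary in $\F_n^k$, and let $h$ be given by \eqref{system} and
\eqref{h}. Then $h$ is central in $N'\cap R$, and the elements
$b_i=c_ih^{-1/2}$ of $B$ form a Pimsner--Popa basis, that is,
$x=\sum_ib_iE(b_i^*x)$ for all $x\in R$. Moreover,
\begin{align*}
[R:\lambda_u(R)] &= \Ind\widetilde E = d^2\,\tau(h^{-1}),\\
[R:\lambda_u(R)]_0 &= [M:\lambda_u(M)]_0 = d^2\,\tau(h^{-1/2})^2.
\end{align*}
\end{theorem}

\begin{proof}
Proposition \ref{frame} says that $\sum_ic_iE(c_i^*x)=xh$ for $x\in R$. For
$y\in N'\cap R$ we have $E(yx)=E(xy)$ and $\rho(y)e=ye$. Hence
$$ \sum_ib_iE(b_i^*x)=\sum_ic_iE(c_i^*xh^{-1/2})\,h^{-1/2}=x, $$
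that is, $\sum_ib_ieb_i^*=1$. It follows that, for $y\in N'\cap R$,
\begin{equation}\label{density}
\Tr(\rho(y))=\sum_i\Tr(b_iyeb_i^*)=\sum_i\tau(yb_i^*b_i)=d^2\,\tau(h^{-1}y).
\end{equation}
Taking $y=1$ gives $[R:N]$. The left-hand side of \eqref{density} is a tracial
functional of $y$, so $h$ is central in $N'\cap R$. For a nonzero projection
$q\in N'\cap R$, the local index formula of \cite{J1} now reads
\begin{equation}\label{local}
[qRq:Nq]=\tau(q)\Tr(\rho(q))=d^2\,\tau(q)\,\tau(h^{-1}q).
\end{equation}
If $hq$ is a multiple of $q$, then the square root of this number is
$d\,\tau(h^{-1/2}q)$. Summing over a partition of unity by minimal projections
of $N'\cap R$, we obtain $[R:N]_0$.

We turn to $M$. (The relation between the two settings is known, see
\cite{Lo2,CP}, but we need a local version.) Given multi-indices $\alpha$ and
$\beta$, we have
$$ S_\alpha S_\beta^*=\sum_\gamma
   (S_\alpha S_\beta^*T_\gamma T_\alpha^*)\,T_\alpha T_\gamma^*, $$
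where $\gamma$ runs over the multi-indices of the same length as $\beta$. The
elements in brackets are gauge invariant. So $R\,\lambda(M)$ spans a
$\sigma$-weakly dense subspace of $M$. Let $q$ be a nonzero projection in
$\lambda(M)'\cap R$. The expectation
$$ \widetilde E_q\colon qMq\to\lambda(M)q,\qquad
   \widetilde E_q(x)=\tau(q)^{-1}\widetilde E(x)q, $$
restricts to the trace preserving expectation of $qRq$ onto $Nq$. Let
$\{v_l\}$ be a finite Pimsner--Popa basis for the latter, \cite{PP}. The
identity $x=\sum_lv_l\widetilde E_q(v_l^*x)$ holds on $qRq\,\lambda(M)$, and by
normality on all of $qMq$. Therefore $\Ind\widetilde E_q$ is the scalar
$\sum_lv_lv_l^*$, which is $[qRq:Nq]$. For $q=1$ this gives
$\Ind\widetilde E$.

In particular, $\lambda(M)'\cap M$ is finite dimensional. The gauge action on
it is therefore implemented by a one-parameter unitary group, and fixes some
maximal abelian subalgebra pointwise. So there is a partition of unity by
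minimal projections $q$ of $\lambda(M)'\cap M$ which lie in $R$. Each of them
commutes with $h$, and $h\in\lambda(M)'\cap M$, so $hq$ is a multiple of $q$.
Summing the square roots of \eqref{local} as before yields
$[M:\lambda(M)]_0$.
\end{proof}

\begin{corollary}\label{irr}
If $\lambda_u(\On)'\cap\On=\CC1$, then all four indices in Theorem \ref{index}
are equal to $d^2/\operatorname{trace}(Q)$, where $\operatorname{trace}$ is the
ordinary trace on $\End(B)$.
\end{corollary}

\begin{proof}
In this case $h$ is the scalar
$\tau(h)=\sum_i\langle Q(c_i^*),c_i^*\rangle=\operatorname{trace}(Q)$.
\end{proof}

\begin{example}\label{colours}
\rm We illustrate the formula on a family of permutation unitaries which
appears in \cite{LPW}. Partition $\{1,\ldots,n\}$ into nonempty sets
$I_1,\ldots,I_l$ of sizes $r_1,\ldots,r_l$. Let $u\in\F_n^2$ satisfy
$uS_iS_j=S_iS_j$ if $i$ and $j$ lie in the same set, and $uS_iS_j=S_jS_i$
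otherwise. Put $q_s=\sum_{i\in I_s}S_iS_i^*$ and $t_s=r_s/n$. For
$x=[x_{ij}]\in q_sBq_s$ one finds $a_{ij}(x)=x_{ij}q_s$ if $i,j\in I_s$,
$a_{ii}(x)=x$ if $i\notin I_s$, and $a_{ij}(x)=0$ in all other cases. In
particular $\theta(q_s)=q_s$. Thus $q_s$ commutes with $N$, so that
$Q(q_s)=t_s1$ and $Q$ vanishes on $q_sBq_{s'}$ for $s\neq s'$. The equation
$\Phi(Q)=Q$ gives
$$ \langle Qx,x\rangle=t_s^2\|x\|_2^2+(1-t_s)\langle Qx,x\rangle,
   \qquad x\in q_sBq_s. $$
Hence $q_sQ(x)q_s=t_sx$ for such $x$, and $h=\sum_sr_s^2q_s$. The index is
$\sum_sn/r_s$ and the minimal index is $l^2$.
\end{example}

\section{Quantization of the index}\label{finite}

By Example \ref{colours} with $l=2$, the indices of localized endomorphisms are
dense in $[4,\infty)$ if $n$ is allowed to vary. In this section we show that
they form a finite set once $n$ and $k$ are fixed.

Call $x\in R$ \emph{finite-state} if the elements $S_\alpha^*xS_\beta$, with
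$\alpha,\beta\in W_n^m$ and $m\geq0$, span a finite dimensional space. (This is
an analogue of the recurrence matrices of \cite{Ba}.) Since
$S_\alpha^*xyS_\beta=\sum_{\gamma\in W_n^m}(S_\alpha^*xS_\gamma)
(S_\gamma^*yS_\beta)$, the finite-state elements form a unital $*$-subalgebra
$\A$ of $R$. They need not belong to $\F_n$, so the $K$-theory of $\F_n$ gives
no information about their traces.

The next theorem is reminiscent of the results of Kaplansky and Zalesskii on
idempotents in group algebras, \cite{Za}, but the proof is different. Identity
\eqref{flat} below is an elementary form of the flatness of the Chern character
for the Gauss--Manin connection, cf.\ \cite{Ge}. We write $\tr$ for the
normalized trace on any matrix algebra over $R$.

\begin{theorem}\label{algebraic}
If $P\in M_r(\A)$ is a projection, then $\tr(P)$ is an algebraic number.
\end{theorem}

\begin{proof}
If $t\in\CC$ is transcendental, then the derivation $d/dt$ of $\QQ(t)$ extends
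to a derivation of the field $\CC$. So it suffices to prove that
$\delta(\tr(P))=0$ for every derivation $\delta\colon\CC\to\CC$.

Choose a Hamel basis of the complex vector space $R$ consisting of $1$ and a
basis of $\ker\tau$. Let $D\colon R\to R$ be the additive map which applies
$\delta$ to each coordinate. Then, for $z\in\CC$ and $x\in R$,
$$ D(zx)=\delta(z)x+zD(x),\qquad D(1)=0,\qquad \tau(D(x))=\delta(\tau(x)). $$
Put
$$ \kappa(x,y)=D(xy)-D(x)y-xD(y). $$
The first two identities show that $\kappa$ is $\CC$-bilinear and that
$\kappa(1,x)=\kappa(x,1)=0$. Extend $D$ entrywise to matrices over $R$, and
define $\kappa$ on matrices by the same formula. Then
$\tr\circ D=\delta\circ\tr$ and
$\kappa(Y,Z)_{ab}=\sum_c\kappa(Y_{ac},Z_{cb})$.

Let $Y$ be an idempotent matrix over $R$. Then
$\kappa(Y,Y)=D(Y)-D(Y)Y-YD(Y)$, and so
$$ \tr(\kappa(Y,Y))=\tr(D(Y))-2\tr(YD(Y)),\qquad
   \tr(Y\kappa(Y,Y))=-\tr(YD(Y)). $$
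Therefore
\begin{equation}\label{flat}
\delta(\tr(Y))=\tr\big((1-2Y)\,\kappa(Y,Y)\big).
\end{equation}

We apply this to the projections $P_m=[S_\alpha^*P_{ab}S_\beta]\in M_{rn^m}(R)$,
where $\alpha,\beta\in W_n^m$. The projection $P_m$ is the image of $P$ under a
trace preserving isomorphism $M_r(R)\to M_{rn^m}(R)$ which carries
$M_r(\F_n^m)$ onto $M_{rn^m}(\CC)$. By hypothesis, there is one finite
dimensional subspace of $R$ which contains $1$ and the entries of all the
$P_m$. Let $s_0=1,s_1,\ldots,s_l$ be an orthonormal basis of this subspace, and
write
$$ P_m=\sum_{i=0}^lY_i^{(m)}\otimes s_i,\qquad Y_i^{(m)}\in M_{rn^m}(\CC). $$
With norms taken with respect to normalized traces, we have
$$ \sum_{i=1}^l\|Y_i^{(m)}\|_2^2=\dist\big(P,M_r(\F_n^m)\big)^2
   \longrightarrow0. $$
Since $\kappa$ is bilinear and vanishes when either argument is $s_0$,
$$ \kappa(P_m,P_m)=\sum_{i,j=1}^lY_i^{(m)}Y_j^{(m)}\otimes\kappa(s_i,s_j). $$
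As $\tr(P_m)=\tr(P)$ and $1-2P_m$ is unitary, \eqref{flat} and the
Cauchy--Schwarz inequality give
$$ |\delta(\tr(P))|\leq\sum_{i,j=1}^l
   \|Y_i^{(m)}\|_2\,\|Y_j^{(m)}\|_2\,\|\kappa(s_i,s_j)\|. $$
The finitely many elements $\kappa(s_i,s_j)\in R$ do not depend on $m$, so the
right-hand side tends to zero.
\end{proof}

No continuity of $\delta$, $D$ or $\kappa$ was used in this argument.

\begin{theorem}\label{quantized}
Fix $n$ and $k$. The set $\Sigma_{n,k}$ of all eigenvalues of the matrices
$h_u$, $u\in\U(\F_n^k)$, is a finite set of algebraic numbers. Consequently the
index and the minimal index of $\lambda_u$ are algebraic, and they take only
finitely many values on $\U(\F_n^k)$.
\end{theorem}

\begin{proof}
Let $\Lambda=\lambda^{-1}\circ E\colon R\to R$. Since $E$ commutes with
$a_{\alpha\beta}$, we have
$$ S_\alpha^*\Lambda(x)S_\beta=\Lambda(a_{\alpha\beta}(x)),
   \qquad \alpha,\beta\in W_n^m. $$
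As $B$ is finite dimensional and invariant under each $a_{\alpha\beta}$, it
follows that $\Lambda(B)\subseteq\A$. Thus the self-adjoint matrix
$g=[\Lambda(c_i^*c_j)]_{i,j}$ belongs to $M_{d^2}(\A)$. By Proposition
\ref{frame}, for $m\geq1$ we have
$$ \Tr(\rho(h^m))=\sum_{i_1,\ldots,i_m}
   \tau\big(E(c_{i_1}^*c_{i_2})E(c_{i_2}^*c_{i_3})\cdots
   E(c_{i_m}^*c_{i_1})\big)=d^2\tr(g^m). $$
Together with \eqref{density}, this shows that
\begin{equation}\label{gram}
\tr(f(g))=\tau(h^{-1}f(h))
\end{equation}
for every polynomial $f$ with $f(0)=0$.

Let $t$ be an eigenvalue of $h$, with spectral projection $q\in B$. Since
$h\geq1$, there is a real polynomial $f$ with $f(0)=0$ and $f(h)=q$. Applying
\eqref{gram} to $(f^2-f)^2$, we see that $f(g)\in M_{d^2}(\A)$ is a projection.
Its trace is $\tau(q)/t$, and $\tau(q)$ is a nonzero rational number. By
Theorem \ref{algebraic}, $t$ is algebraic.

By Lemma \ref{Q}, a real number $t$ belongs to $\Sigma_{n,k}$ if and only if
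there exist $u\in\F_n^k$ and $Q,Z\in\End(B)$ with
$$ u^*u=1,\quad \Phi(Q)=Q,\quad p-Q=Z-\Phi(Z),\quad
   \det\Big(t-\sum_ic_iQ(c_i^*)\Big)=0. $$
These are polynomial equations, with rational coefficients, in $t$ and in the
real and imaginary parts of the entries of $u$, $Q$ and $Z$. By the
Tarski--Seidenberg theorem, \cite{BCR}, $\Sigma_{n,k}$ is a finite union of
points and intervals. It contains no transcendental number, so it is finite.
The last statement now follows from Theorem \ref{index}.
\end{proof}

Since quantifier elimination is effective, the proof also provides an algorithm
which lists $\Sigma_{n,k}$, and likewise the set of indices, from $n$ and $k$.
It also locates the jumps of the index.

\begin{corollary}
The index and the minimal index of $\lambda_u$ are constant on every connected
subset of $\U(\F_n^k)$ on which $\dim\ker(\id-\Phi)$ is constant.
\end{corollary}

\begin{proof}
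On such a set the kernel and the range of $\id-\Phi$ depend continuously on
$u$. They are complementary, by the proof of Lemma \ref{Q}. Hence $Q$ and $h_u$
are continuous in $u$. The characteristic polynomial of $h_u$ takes finitely
many values, so it is constant.
\end{proof}

\section{The higher relative commutants}\label{tower}

Let $N\subseteq R=R_0\subseteq R_1\subseteq R_2\subseteq\cdots$ be the Jones
tower. We use the following standard description, see \cite[Section 4.1]{J3}.
For $j\geq1$, the $R$-bimodule $R_{j-1}$ is isomorphic to the algebraic tensor
product
$$ H_j=R\otimes_NR\otimes_N\cdots\otimes_NR \qquad (j\mbox{ factors}), $$
and the trace inner product becomes, up to normalization,
\begin{equation}\label{inner}
\langle x_1\otimes\cdots\otimes x_j,\,y_1\otimes\cdots\otimes y_j\rangle
 =\tau\big(y_j^*E(\cdots y_2^*E(y_1^*x_1)x_2\cdots)x_j\big).
\end{equation}
We identify the finite dimensional algebra $N'\cap R_{j-1}$ with the space
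$Z_j$ of $N$-central vectors in $H_j$.

Let $\pi\colon B^{\otimes j}\to H_j$ be the natural map, where the first tensor
product is over $\CC$. Define an operator on $B^{\otimes j}$ by
$$ A_j=\frac1n\sum_{i_1,\ldots,i_j=1}^n
   a_{i_1i_2}\otimes a_{i_2i_3}\otimes\cdots\otimes a_{i_ji_1}. $$
For $j=1$, the next theorem recovers the known fact that $N'\cap R$ can be
computed inside $B$, cf.\ \cite{Ak,CP,Lo2}. Its second step adapts Ocneanu's
compactness argument for commuting squares, see \cite[Chapter 5]{JS}.

\begin{theorem}\label{commutants}
The powers of $A_j$ are bounded. The map $\pi$ restricts to a linear
isomorphism from the sum of the eigenspaces of $A_j$ for eigenvalues of modulus
one onto $N'\cap R_{j-1}$. In particular, $\dim(N'\cap R_{j-1})$ is the number
of eigenvalues of $A_j$ of modulus one, counted with multiplicity.
\end{theorem}

\begin{proof}
Apply $\Psi_m$ in each tensor factor and multiply the resulting matrices. By
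Lemma \ref{blocks} and \eqref{inner}, this defines a bijection
$\Psi_m\colon H_j\to M_{n^m}(H_j)$ which is compatible with the bimodule
structures, and which is isometric for the norm
$\|[\xi_{\alpha\beta}]\|^2=n^{-m}\sum\|\xi_{\alpha\beta}\|^2$. Define an
isometry $\Theta$ and a contraction $A$ on $H_j$ by
$$ \Psi_1(\Theta\xi)=1\otimes\xi,\qquad
   A\xi=\frac1n\sum_i\Psi_1(\xi)_{ii}. $$
Then $A\Theta=\id$ and $A\pi=\pi A_j$. Iterating, we get
$\Psi_m(\Theta^m\xi)=1\otimes\xi$ and
$A^m\xi=n^{-m}\sum_\alpha\Psi_m(\xi)_{\alpha\alpha}$.

\smallskip\noindent
\emph{Step 1: $Z_j$ is the span of the eigenvectors of $A$ with eigenvalues of
modulus one.} A vector $\xi$ commutes with $N_m$ if and only if $\Psi_m(\xi)$
has the form $1\otimes\eta$, and this happens if and only if
$\|A^m\xi\|=\|\xi\|$. So each of these eigenvectors commutes with every $N_m$,
and hence with $N$. Conversely, $\Theta$ maps $Z_j$ into itself, because
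$\Psi_1(N)=M_n(N)$. Since $Z_j$ is finite dimensional, $\Theta$ restricts to a
unitary on $Z_j$, and $A$ restricts to its inverse.

\smallskip\noindent
\emph{Step 2: $Z_j$ lies in the range of $\pi$.} Let $K_m\subseteq H_j$ be the
span of the elementary tensors with all factors in $\F_n^{m+k-1}$, so that
$K_0$ is the range of $\pi$. These finite dimensional spaces increase. Their
union is dense in $H_j$, by \eqref{inner} and Kaplansky's density theorem. Thus
$\dist(\,\cdot\,,K_m)\to0$ uniformly on the compact unit ball of $Z_j$. By
Lemma \ref{blocks}, $\Psi_m(K_m)\subseteq M_{n^m}(K_0)$. Hence for a unit
vector $\xi\in Z_j$ we have
$$ \dist(\xi,K_0)\leq\dist(\Theta^m\xi,K_m)\longrightarrow0. $$

\smallskip\noindent
\emph{Step 3: $A_j^m\to0$ on $\ker\pi$.} Fix $y_1,\ldots,y_j\in B$ of operator
norm at most one, and define multilinear forms on $R$ by
$$ f_m(x_1,\ldots,x_j)=
   \tau\big(E_m(x_1\theta^m(y_1))\cdots E_m(x_j\theta^m(y_j))\big). $$
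We have $\Psi_m(E_m(x\theta^m(y)))=[\tau(a_{\alpha\beta}(x)y)]$. Therefore, for
$x_1,\ldots,x_j\in B$,
\begin{equation}\label{fm}
f_m(x_1,\ldots,x_j)=\tau^{\otimes j}
\big(A_j^m(x_1\otimes\cdots\otimes x_j)\,(y_1\otimes\cdots\otimes y_j)\big).
\end{equation}
For each $i$ and $m$ we have
$|f_m(x_1,\ldots,x_j)|\leq\|x_i\|_2\prod_{l\neq i}\|x_l\|$. Let $f$ be the
limit of the forms $f_m$ along a free ultrafilter; it satisfies the same
bounds. Since $N_m$ commutes with $\theta^m(B)$, the identity
$$ f(\ldots,x_iz,x_{i+1},\ldots)=f(\ldots,x_i,zx_{i+1},\ldots) $$
holds for all $z\in\bigcup_mN_m$. By the bounds, it holds for all $z\in N$.
Thus $f$ factors through $H_j$, and the induced functional on $B^{\otimes j}$
vanishes on $\ker\pi$. The ultrafilter and the $y_i$ were arbitrary, so
\eqref{fm} shows that $A_j^m\zeta\to0$ for each $\zeta\in\ker\pi$.

\smallskip
By Step 3, the restriction of $A_j$ to $\ker\pi$ has spectral radius less than
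one. On the quotient by $\ker\pi$, the operator $A_j$ induces the contraction
$A|_{K_0}$, which has no nontrivial Jordan blocks for eigenvalues of modulus
one. The theorem now follows from Steps 1 and 2.
\end{proof}

The same matrices determine the algebraic structure of the relative commutants.
Let $w(x_1,\ldots,x_j)$ be an expression obtained from the product
$x_1\cdots x_j$ by applying $E$ to some nested or disjoint groups of
consecutive factors, such as $x_1E(x_2E(x_3)x_4)x_5$. Let $\ell_w$ be the
linear functional on $B^{\otimes j}$ obtained from $\tau\circ w$ by replacing
each $E$ with $\tau$. Let $\Pi_j$ be the projection onto the kernel of
$\id-A_j$ along its range.

\begin{proposition}\label{moments}
For $x_1,\ldots,x_j\in B$ we have
$$ \tau(w(x_1,\ldots,x_j))=\ell_w\big(\Pi_j(x_1\otimes\cdots\otimes x_j)\big). $$
\end{proposition}

\begin{proof}
Let $w_m$ be obtained from $w$ by replacing each $E$ with $E_m$. Since $\Psi_m$
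turns $E_m$ into the entrywise application of $\tau$, we have
$\tau(w_m(x_1,\ldots,x_j))=\ell_w(A_j^m(x_1\otimes\cdots\otimes x_j))$. The
left-hand side converges to $\tau(w(x_1,\ldots,x_j))$, because the $E_m$ are
contractive in both norms and converge pointwise to $E$ in $\|\cdot\|_2$. The
Ces\`aro means of the bounded sequence $A_j^m$ converge to $\Pi_j$.
\end{proof}

\begin{remark}
\rm In the model $H_j$, the products, involutions, inclusions and conditional
expectations of the standard invariant are expressed through the operations of
$R$, the expectation $E$ and a Pimsner--Popa basis, \cite[Section 4.1]{J3}. By
Theorems \ref{index} and \ref{commutants}, both the basis and the spaces $Z_j$
come from $B$. Hence Proposition \ref{moments} computes all structure constants
of the standard invariant by finite dimensional linear algebra.
\end{remark}

\section{Rationality and integrality}\label{arith}

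Let $\QQ_u$ be the subfield of $\CC$ generated by the matrix entries of $u$ and
their complex conjugates.

\begin{proposition}\label{field}
The index $[R:\lambda_u(R)]$ belongs to $\QQ_u$. In particular, it is rational
for every permutation unitary, and more generally whenever $u$ has entries in
an imaginary quadratic field. If $E(B)\subseteq\F_n$, then the index belongs to
${\mathbb Z}[1/n]$, whatever the entries of $u$.
\end{proposition}

\begin{proof}
In the basis of matrix units, the linear conditions \eqref{system} have
coefficients in $\QQ_u$. They determine $Q$ uniquely, so $Q$ and $h$ have
entries in $\QQ_u$, and Theorem \ref{index} applies. For the last statement,
choose a real polynomial $f$ with $f(0)=0$ and $f(h)=1$. By \eqref{gram},
$f([E(c_i^*c_j)])$ is a projection in $M_{d^2}(\F_n)$ of normalized trace
$\tau(h^{-1})$. All such traces lie in ${\mathbb Z}[1/n]$.
\end{proof}

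Recall that a CM field is a totally imaginary quadratic extension of a totally
real number field. Every cyclotomic field is contained in one. On a CM field,
each automorphism of $\CC$ commutes with complex conjugation.

\begin{theorem}\label{integer}
Suppose that the entries of $u\in\U(\F_n^k)$ lie in a CM field, and that
$\lambda_u(R)\subseteq R$ has finite depth. Then $[R:\lambda_u(R)]$ is an
integer.
\end{theorem}

\begin{proof}
Write $I(u)$ for the index and $\Gamma(u)$ for the incidence matrix of the
principal graph. We use the standard facts that
$$ \lim_{j\to\infty}\big(\dim N'\cap R_{j-1}\big)^{1/j}
   =\|\Gamma(u)\|^2\leq I(u), $$
with equality in the finite depth case, see \cite[Chapter 4]{GHJ}.

Let $\sigma$ be a field automorphism of $\CC$, and let $u^\sigma$ be obtained
by applying $\sigma$ to the entries of $u$. By the hypothesis on the entries,
$u^\sigma$ is unitary, and the matrices $\Phi$, $Q$, $h$ and $A_j$ for
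$u^\sigma$ are the images under $\sigma$ of those for $u$. Thus
$I(u^\sigma)=\sigma(I(u))$, by Theorem \ref{index}.

Let $\mu$ be an eigenvalue of $A_j$ of modulus one. The operator $A_j$ commutes
with the antilinear involution
$x_1\otimes\cdots\otimes x_j\mapsto x_j^*\otimes\cdots\otimes x_1^*$, so
$\bar\mu=\mu^{-1}$ is an eigenvalue too. Hence $\sigma(\mu)$ and
$\sigma(\mu)^{-1}$ are both eigenvalues of the corresponding operator for
$u^\sigma$. That operator has bounded powers, so $|\sigma(\mu)|=1$. Since
$\sigma$ preserves multiplicities, Theorem \ref{commutants} shows that the
relative commutants for $u^\sigma$ have dimensions at least as large as those
for $u$. Therefore
$$ \sigma(I(u))=I(u^\sigma)\geq\|\Gamma(u^\sigma)\|^2
   \geq\|\Gamma(u)\|^2=I(u). $$
On the other hand, $I(u)$ is the largest eigenvalue of the finite symmetric
integer matrix $\Gamma(u)\Gamma(u)^t$. So it is an algebraic integer and
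$\sigma(I(u))\leq I(u)$. Thus $I(u)$ is fixed by every $\sigma$, and it is an
integer.
\end{proof}

\begin{corollary}
If $u$ has cyclotomic entries and $[R:\lambda_u(R)]<4$, then the index is $1$,
$2$ or $3$.
\end{corollary}

\begin{proof}
Subfactors of index less than $4$ have finite depth, \cite{GHJ}.
\end{proof}

For a general unitary $u$ the matrices $u^\sigma$ are not unitary, and this
argument breaks down. We do not know whether any localized endomorphism has
irrational index. By the proof of Theorem \ref{quantized}, this would be ruled
out if `algebraic' could be replaced with `rational' in Theorem
\ref{algebraic}.

\end{document}
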